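\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\ds}{\mathfrak s}
\newcommand{\dt}{\mathfrak t}
\newcommand{\oD}{\overline D}
\newcommand{\oh}{\tfrac12}
\newcommand{\ve}{\varepsilon}
\newcommand{\Roo}{\bR^{1|1}}
\DeclareMathOperator{\CQ}{CQ}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\SQ}{SQ}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\title[A closed formula for the contact action]{A closed formula for the action of contact vector fields on conformal symbols}
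\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be the Lie superalgebra of contact vector fields on $\Roo$. We give a closed formula for every matrix entry of its action on the conformal symbols of pseudodifferential operators between tensor density modules, and we extend the formula to the resonant case. As an application we find all even equivalences between non-resonant subquotients of length at least~8. This settles a conjecture of Conley which had been checked in lengths at least~15. In length~7 the corresponding conjecture is false: every non-resonant composition series carries a curve of equivalences not induced by conjugation.
\end{abstract}

\maketitle

\section{Introduction}

A Lie algebra or superalgebra of vector fields acts on the differential operators between any two of its tensor density modules, preserving order. Often the order filtration has exactly one splitting invariant under a finite dimensional subalgebra of projective or conformal transformations. The action of the whole algebra is then a triangular matrix, and questions about submodules, extensions, and equivalences become questions about the entries below the diagonal. This point of view was developed for $\Vect(\bR)$ by Cohen, Manin, and Zagier \cite{CMZ97} and for $\Vect(\bR^m)$ by Lecomte and Ovsienko \cite{LO99}.

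For the contact superalgebra $\K$ of the superline, the splitting is the conformal symbol of \cite{CMZ97, GMO07}. Conley \cite{Co09} showed that in the non-resonant case the entry from densities of degree $s$ to densities of degree $r$ is a scalar $b^m_{rs}$ times a fixed 1-cochain. His main theorem expresses this scalar as a sum of $2(r-s)-1$ terms built from the extremal projector of $\mathfrak{osp}_{1|2}$, and evaluates the sum for $r-s=\frac32$, $2$, and $\frac52$. The later papers \cite{BBB13, Co15} use the same three subdiagonals. For differential operators from a density module to itself, structure constants in an $\mathfrak{osp}_{1|2}$-covariant basis also appear, as sums, in the work of Bergshoeff, de Wit, and Vasiliev \cite{BdWV91}.

Our main result, Theorem~\ref{main}, evaluates $b^m_{rs}$ for all $r-s$. The answer is the sum or difference of two explicit products, which are exchanged by conjugation. Theorem~\ref{res} then removes the hypothesis of non-resonance.

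The chief application is to the equivalence problem of Duval and Ovsienko \cite{DO97}. Over $\K$ it was solved for differential operator modules in \cite{BBB13}, and for non-resonant subquotients of pseudodifferential operator modules of length $l\le6$ in \cite{Co15}; see \cite{CL15} for $\Vect(\bR)$. In \cite{Co15} it is conjectured that conjugation is the only even equivalence for $l\ge8$, and that there are only finitely many others for $l=7$. The first assertion is checked there for $l\ge15$ with the help of software. We prove it for all $l\ge8$, with an exact list of the exceptions, all of which come from constructions recorded in \cite{Co15}. We also disprove the second assertion, so the bound~8 is sharp. We do not classify odd equivalences, resonant equivalences, or the length~7 modules in which some entry vanishes.

Section~\ref{Defs} fixes notation and states the results we quote. The formula is given in Section~\ref{Main} and its applications in Section~\ref{Apps}. The longer proofs are collected in Section~\ref{Proofs}, and Section~\ref{Resonant} treats resonance.

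\section{Pseudodifferential operators on $\Roo$} \label{Defs}

We work over $\bC$ and follow the conventions of \cite{Co09}. In particular $0\in\bN$, $\Pi$ is parity reversal, and $\epsilon$ is the parity endomorphism.

\subsection{Contact vector fields and tensor densities}
Let $x$ be even and $\xi$ odd, and put $D=\partial_\xi+\xi\partial_x$ and $\oD=\partial_\xi-\xi\partial_x$. The superalgebra $\K$ has a basis $\{e_j: j\in-1+\bN/2\}$. Its action on the tensor density module $\bF(\lambda)=\omega^\lambda\bC[x,\xi]$ is
\begin{equation} \label{pi}
\begin{aligned}
\pi_\lambda(e_k)&=x^{k+1}\partial_x+(k+1)x^k(\lambda+\oh\xi\partial_\xi),\\
\pi_\lambda(e_{k+1/2})&=x^{k+1}D+2(k+1)\lambda\xi x^k,
\end{aligned}
\end{equation}
for integers $k\ge-1$. The conformal subalgebra $\ds\cong\mathfrak{osp}_{1|2}$ is spanned by the $e_j$ with $j\le1$, and the affine subalgebra $\dt$ by those with $j\le0$.

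\subsection{Pseudodifferential operators}
For $z\in\bC$ put $\oD^z_0=e^{i\pi z/2}\partial_x^{z/2}$ and $\oD^z_1=\oD^{z-1}_0\oD$. These symbols are composed with functions by the generalized Leibniz rule. For operators from $\bF(\lambda)$ to $\bF(\lambda+p)$ it is convenient to index them by weight:
$$ \Delta^m_s:=\omega^p\,\oD^{2(p-s)}_m\qquad(s\in\bC,\ m\in\bZ_2). $$
The space $\Psi^{p-n}_\ell(\lambda,p)$ consists of the formal series $\sum_{i\in\bN}f_i\Delta^{\ell+i}_{n+i/2}$ with $f_i\in\bC[x,\xi]$. It is a $\K$-module under
$$ \sigma(X)T=\pi_{\lambda+p}(X)\,T-(-1)^{|X||T|}\,T\,\pi_\lambda(X), $$
and so is the subquotient of length $l$,
$$ \SQ^\ell_{\lambda,p}(n,l):=\Psi^{p-n}_\ell(\lambda,p)\big/\Psi^{p-n-l/2}_{\ell+l}(\lambda,p). $$
We allow $l=\infty$. The subquotient is {\em non-resonant\/} if $n+i/2\neq0$ for all integers $0\le i\le l-2$. Throughout we use the parameters
$$ g:=2\lambda+p-\oh,\qquad\gamma:=3g^2. $$
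The parameter $c$ of \cite{Co09} is $g/2$.

\subsection{The conformal symbol}
For $2q\in3+\bN$, let $\beta_q(s)$ be the even $\ds$-relative 1-cochain of $\K$ with values in $\Hom\bigl(\bF(s),\bF(s+q)^{2q\Pi}\bigr)$ sending $e_{3/2}$ to $4\omega^q\oD^{2q-3}\epsilon^{2q}$. It is determined by this value and is polynomial in $s$. The next proposition is taken from \cite{GMO07} and from Proposition~6.4, Theorem~6.5, Corollary~6.6, and Section~8 of \cite{Co09}.

\begin{prop} \label{known}
Let $\SQ^\ell_{\lambda,p}(n,l)$ be non-resonant.
\begin{enumerate}
\item[(a)] There is a unique even $\ds$-equivalence
$$ \CQ:\prod_{0\le i<l}\bF(n+i/2)^{(\ell+i)\Pi}\to\SQ^\ell_{\lambda,p}(n,l) $$
carrying $\omega^sf\in\bF(s)^{m\Pi}$ to $f\Delta^m_s$ plus terms of lower order. It carries $\omega^s$ to $\Delta^m_s$. Its inverse $\CS$ is the conformal symbol.
\item[(b)] Let $\pi^m_{rs}$ be the entry of $\CS\circ\,\sigma\circ\CQ$ from $\bF(s)^{m\Pi}$ to the factor of degree $r$. It is $\pi_s$ for $r=s$, it is $b^m_{rs}(\lambda,p)\beta_{r-s}(s)$ for $r-s\in\frac32+\bN/2$, and otherwise it is zero. For fixed $r-s$ the scalar $b^m_{rs}$ is rational in $s$, and it is regular where $2s(2s+1)\cdots(2r-1)\neq0$.
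\item[(c)] With $k=\lfloor r-s\rfloor$ and braces denoting the fractional part,
$$ \beta_{r-s}(s)(e_{r-s})\,\omega^s=2^{1+2\{r-s\}}\prod_{j=0}^{k-2}(2s+j)\;\omega^r. $$
\end{enumerate}
\end{prop}

We also need Propositions~6.7 and~6.8 of \cite{Co09}.

\begin{prop} \label{conj}
Conjugation $\C$ is an even $\K$-equivalence from $\Psi^{p-n}_\ell(\lambda,p)$ to $\Psi^{p-n}_\ell(\oh-p-\lambda,p)$, so it fixes $p$ and negates $g$. It satisfies $\C(TS)=(-1)^{|T||S|}\C(S)\C(T)$ and $\C\bigl(\pi_\lambda(X)\bigr)=-\pi_{1/2-\lambda}(X)$. On conformal symbols it multiplies $\bF(s)^{m\Pi}$ by $e^{i\pi(p-s+m/2)}$, where $m\in\{0,1\}$.
\end{prop}

\section{The main result} \label{Main}

\noindent{\bf Definition.} {\em
Put $E^0_s:=p-s$ and $E^1_s:=g-s$. For $d=2(r-s)\in\bN$, put
$$ \E^m_{rs}:=E^m_s\,E^{m+1}_{s+1/2}\cdots E^{m+d-1}_{r-1/2}. $$
Let $k=\lfloor r-s\rfloor$ and $h=2s+k-1$, let $\theta$ be $-\oh(k+1)$ for $d$ even and $\oh h$ for $d$ odd, and put
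\begin{align*}
W^m_{rs}&:=E^{m+1}_{s-1/2}\bigl(E^m_{s-1}+\theta\bigr)+\oh(k+1)\,h\,(g+p+\oh),\\
\Phi^m_{rs}(g,p)&:=\E^m_{rs}\,W^m_{rs}.
\end{align*}}

\begin{thm} \label{main}
For all $d=2(r-s)\ge3$ and both parities $m$, the non-resonant scalars are
$$ b^m_{rs}=(-1)^{\lceil r-s\rceil}\;\frac{\Phi^m_{rs}(g,p)+(-1)^{k+md}\,\Phi^m_{rs}(-g,p)}{2\cdot2s(2s+1)\cdots(2r-1)}. $$
\end{thm}

Let $P^m_{rs}$ be the product of those factors of $\E^m_{rs}$ which have the form $E^0_{s'}=p-s'$. The theorem shows that $b^m_{rs}/P^m_{rs}$ is a polynomial in $(g,p)$ of degree at most one in $p$, however large $r-s$ is. In the self-adjoint case $g=0$, every entry is either zero or a single product. The first four subdiagonals are as follows.

\begin{cor} \label{table}
For $r-s\le3$, up to a non-zero factor independent of $(g,p)$, the scalar $b^m_{rs}$ is $P^m_{rs}B^m_{rs}$, where
\begin{align*}
B^0_{s+3/2,s}&=g,& B^1_{s+3/2,s}&=\gamma-3(s+\oh)p-\tfrac34,\\
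B^0_{s+2,s}&=\gamma-(s+\tfrac32)(2p+s+\oh),& B^1_{s+2,s}&=\gamma-s(2p+s+1),\\
B^0_{s+5/2,s}&=\gamma-(s+1)p-\tfrac34,& B^1_{s+5/2,s}&=g\bigl(\gamma-4(s+1)p+(s+1)^2-3\bigr),
\end{align*}
and $B^m_{s+3,s}=B^{m+1}_{s+3,s+3/2}\,B^m_{s+3/2,s}$.
\end{cor}

\begin{proof}
For $r-s\le\frac52$, expanding Theorem~\ref{main} returns the six formulas of \cite[Theorem~5.6]{Co09}. For $r-s=3$, put $\tau=s+\frac32-\frac m2$ and read upper signs for $m=0$. Then
$$ \Phi^m_{rs}/P^m_{rs}=\bigl((g-\tau)^3-(g-\tau)\bigr)\bigl(g(p+3\tau\mp\tfrac32)+\tau(3p+\tau\mp\oh)\bigr). $$
The part of this which is odd in $g$ is $-8\tau(\tau\mp\oh)\,g\,\bigl(g^2-(\tau\pm\oh)p-\frac14\bigr)$, and $\tau(\tau\mp\oh)=(s+1)(s+\frac32)\neq0$.
\end{proof}

\section{Applications} \label{Apps}

\subsection{Uniserial modules}
For $4s=-7\pm\sqrt{33}$ there is an exceptional uniserial extension with factors $\bF(s)$ and $\bF(s+4)$. In \cite[Section~7.3]{Co09} its realization by pseudodifferential operators is reduced to the non-vanishing of an entry with $r-s=4$, which is left unverified.

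\begin{prop}
For $4s=-7\pm\sqrt{33}$, $g=0$, and $4p=-2s-1$, the module $\SQ^0_{\lambda,p}(s,9)$ has a uniserial subquotient with factors $\bF(s)$ and $\bF(s+4)$.
\end{prop}

\begin{proof}
Since $g=0$, the scalar $b^0_{rs}$ vanishes when $\lfloor r-s\rfloor$ is odd. Corollary~\ref{table} gives $b^0_{s+2,s}=0$, and $B^1_{s+4,s+5/2}=\frac34(2s^2+7s+2)=0$. So the factors of degrees $s$, $s+\frac52$, and $s+4$ span a submodule, in which the second is itself a submodule. The quotient has off-diagonal entry $b^0_{s+4,s}\beta_4(s)$. Now $W^0_{s+4,s}=(s+2)(4p+s+\frac32)=(s+2)(\oh-s)$, and $\E^0_{s+4,s}\neq0$ because $s$ and $p-s$ are irrational. Thus $b^0_{s+4,s}\neq0$. As the $\ds$-splitting is unique, there is no $\K$-splitting.
\end{proof}

\subsection{Equivalences}
Evenly equivalent subquotients have the same $n$, $\ell$, and $l$ \cite{Co15}. We therefore fix these, assume non-resonance, and compare
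$$ M=\SQ^\ell_{\lambda,p}(n,l),\qquad M'=\SQ^\ell_{\lambda',p'}(n,l). $$
From now on a prime on a function of $(g,p)$ denotes its value at $(g',p')$. Number the factors $0,\ldots,l-1$. For $i<j$, let $b_{ij}$ be the scalar from factor $i$ to factor $j$, and let $(ij)$ be the corresponding polynomial $B^{\ell+i}_{n+j/2,\,n+i/2}$. The following criterion is the one used in \cite{Co09, Co15}.

\begin{lemma} \label{crit}
$M$ and $M'$ are evenly equivalent if and only if there are non-zero scalars $a_i$ such that $b'_{ij}=(a_j/a_i)\,b_{ij}$ whenever $j-i\ge3$.
\end{lemma}

\begin{proof}
By \cite[Lemma~3.2(c)]{Co09}, the only non-scalar $\ds$-maps between density modules go from $\bF(s)$ to $\bF(\oh-s)$ with $s\in-\bN/2$. Non-resonance excludes them, so on conformal symbols every even equivalence is a diagonal matrix of scalars.
\end{proof}

We say that $M$ {\em splits at\/} $i$ if $0\le i\le l-2$, $\ell+i$ is even, and $p=n+i/2$. In that case $P^m_{rs}$ vanishes exactly for the entries from a factor $\le i$ to a factor $>i$. So $M$ is the direct sum of a module of length $i+1$, consisting of differential operators, and a module of length $l-i-1$. If there is no such $i$, we call $M$ {\em unsplit.}

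\begin{thm} \label{eight}
Let $l\ge8$. Then $M$ and $M'$ are evenly equivalent if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $p'=p$ and $g'=\pm g$;
\item[(b)] $g=g'=0$ and $\{p,p'\}=\{\oh,-\oh\}$;
\item[(c)] $p'=p$, the modules split at some $i$ with $l-6\le i\le4$, and the same scalars $b_{jk}$ vanish for both.
\end{enumerate}
\end{thm}

Case~(c) requires $l\le10$. Case~(b) is the composite of two of the odd equivalences described in \cite[Section~3]{Co15}.

In length~7, call $M$ {\em nondegenerate\/} if $b_{ij}\neq0$ for $3\le j-i\le5$. Such a module is unsplit and indecomposable, and any module evenly equivalent to it is again nondegenerate. For $\ell=0$ define
$$ \kappa:=n+2,\qquad H:=\frac{(36)}{(26)},\qquad K:=\frac{(14)}{(15)},\qquad w:=\kappa H-(\kappa-1)K. $$

\begin{thm} \label{seven}
Let $l=7$, and let $n$ be any non-resonant value.
\begin{enumerate}
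\item[(a)] For $\ell=0$, nondegenerate modules with $(\gamma,p)\neq(\gamma',p')$ are evenly equivalent if and only if $w=w'=HH'$ and
\begin{equation} \label{curve}
(2w+3\kappa-3)\bigl(\kappa(H+H')-w\bigr)=(2\kappa-1)(3\kappa-1)\,w.
\end{equation}
\item[(b)] For either $\ell$, the even equivalence class of a nondegenerate module contains at most two values of $(\gamma,p)$, and a one-parameter family of these classes contain two.
\end{enumerate}
\end{thm}

\noindent{\bf Example.}
The modules $\SQ^0_{2/9,\,0}(-\frac53,7)$ and $\SQ^0_{5/18,\,-1/3}(-\frac53,7)$ are evenly equivalent. Here $g=-\frac1{18}$ and $g'=-\frac5{18}$, and Corollary~\ref{table} gives $(ij)'=(a_j/a_i)(ij)$ with $(a_0,\ldots,a_6)=(1,\frac14,\frac15,5,\frac25,1,\frac54)$.

\section{Proofs} \label{Proofs}

\subsection{The closed formula}
As in \cite{Co09}, we apply $e_{r-s}$ to a lowest weight vector and work modulo the image of $e_{1/2}$. The difference is that we do not use the extremal projector, and we evaluate the two terms of $\sigma(e_{r-s})$ separately, in the spirit of the study of composition in \cite{CMZ97}. One term is then already in normal order, and conjugation puts the other in normal order. Within a given module the weight determines the parity superscript, so we often omit it.

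\begin{lemma} \label{raise}
For homogeneous $f\in\bC[x,\xi]$,
$$ \sigma(e_{1/2})(f\Delta_s)=\bigl(xD(f)+2s\xi f\bigr)\Delta_s+(-1)^{|f|}E_s\,f\Delta_{s+1/2}. $$
\end{lemma}

\begin{proof}
Using $D=\oD-2\xi\oD^2$ and $[D,\oD]=0$, we find
$$ [\pi_\lambda(e_{1/2}),\oD^{z}_0]=\tfrac z2\,\oD^{z-1}_1-z\xi\oD^z_0,\qquad[\pi_\lambda(e_{1/2}),\oD]=2\lambda-\xi\oD. $$
Hence $[\pi_\lambda(e_{1/2}),\oD^z_1]=(\frac{z-1}2+2\lambda)\oD^{z-1}_0-z\xi\oD^z_1$. The factor $\omega^p$ contributes $2p\xi$. Putting $z=2(p-s)$ gives the case $f=1$, and the general case follows because $e_{1/2}$ acts as a superderivation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{known}(b) we may assume $2s\notin\bZ$. For $T\in\Psi^{p-s+1}_m(\lambda,p)$, let $Z(T)$ be the constant term of the $\bF(r)$-component of $\CS(T)$. Then $Z(\Delta_r)=1$, and $Z$ annihilates the image of $\sigma(e_{1/2})$. By Proposition~\ref{known},
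\begin{equation} \label{Zb}
Z\bigl(\sigma(e_{r-s})\Delta_s\bigr)=2^{1+2\{r-s\}}\,b^m_{rs}\prod_{j=0}^{k-2}(2s+j).
\end{equation}

Put $u_{2j}=x^j$, $u_{2j+1}=\xi x^j$, and $L_j=Z(u_j\Delta_{r-j/2})$. Apply $Z$ to Lemma~\ref{raise} for the operator $u_j\Delta_{r-(j+1)/2}$. This gives
$$ L_{j+1}=-\frac{E_{r-(j+1)/2}}{2r-1-j/2}\,L_j\quad(j\text{ even}),\qquad L_{j+1}=E_{r-(j+1)/2}\,L_j\quad(j\text{ odd}). $$
(Up to normalization, the $L_j$ are the symbol coefficients of \cite{GMO07}.) In particular,
$$ L_d=\frac{(-1)^{\lceil r-s\rceil}\,\E_{rs}}{(h+1)(h+2)\cdots(2r-1)},\qquad L_{d+2}=-\frac{E_{s-1/2}E_{s-1}}h\,L_d, $$
while $L_{d+1}$ is $-E_{s-1/2}L_d/h$ for $d$ even and $E_{s-1/2}L_d$ for $d$ odd.

Put $\mu=\lambda+p=\oh(g+p+\oh)$. By \eqref{pi},
$$ \pi_\mu(e_{r-s})=\begin{cases}-u_{d+2}\oD^2+\oh(k+1)u_{d+1}\oD+(k+1)\mu u_d,& d\text{ even},\\-2u_{d+2}\oD^2+u_{d+1}\oD+2(k+1)\mu u_d,& d\text{ odd}.\end{cases} $$
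Since $\oD\Delta_s=\Delta_{s-1/2}$, in both cases
\begin{equation} \label{left}
\Lambda(g):=Z\bigl(\pi_\mu(e_{r-s})\Delta_s\bigr)=\frac{2^{2\{r-s\}}L_dW_{rs}}h=\frac{(-1)^{\lceil r-s\rceil}\,2^{2\{r-s\}}\,\Phi_{rs}(g,p)}{h(h+1)\cdots(2r-1)}.
\end{equation}

The other term of $\sigma(e_{r-s})\Delta_s$ is $T=-(-1)^{md}\Delta_s\pi_\lambda(e_{r-s})$. By Proposition~\ref{conj},
$$ \C(T)=e^{i\pi(p-s+m/2)}\,\pi_{1/2-\lambda}(e_{r-s})\Delta_s. $$
This is a multiple of the operator in \eqref{left} for the conjugate module. The same proposition gives $Z(\C T)=e^{i\pi(p-r+\bar m/2)}Z(T)$, where $\bar m\in\{0,1\}$ is the parity of $m+d$. Therefore
$$ Z(T)=e^{i\pi(r-s+(m-\bar m)/2)}\Lambda(-g)=(-1)^{k+md}\Lambda(-g). $$
Add this to \eqref{left} and compare with \eqref{Zb}, recalling that $h=2s+k-1$.
\end{proof}

\subsection{Split subquotients} \label{Split}
We begin the proof of Theorem~\ref{eight} with sufficiency. Case~(a) is the identity or conjugation. For~(b), the operator $\omega^{1/2}\oD:\bF(0)\to\bF(\oh)$ is $\K$-invariant and is invertible as a pseudodifferential operator. Composing with it on both sides, with the usual signs, gives an even equivalence from $(\lambda,p)=(\oh,-\oh)$ to $(0,\oh)$. In~(c) both summands have length at most~5. Their entries then form a graph without cycles, so Lemma~\ref{crit} applies.

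For necessity, take scalars $a_i$ as in Lemma~\ref{crit}. We say that a function $U$ {\em scales by\/} $\rho\neq0$ if $U'=\rho U$. Suppose that neither module splits within some range of consecutive factors. Then in that range the products $P^m_{rs}$ may be absorbed into the $a_i$, and $(ij)$ scales by $\rho_{ij}:=a_j/a_i$. We will often use the fact that if several functions scale by $\rho$ and a linear combination of them is a non-zero constant, then $\rho=1$.

For $\ell=0$, put $N=n+\frac32$ and $t=2p+N$. Corollary~\ref{table} reads
\begin{equation} \label{zero}
\begin{gathered}
(03)=(25)=(47)=g,\qquad(16)=gG,\qquad G:=\gamma-2Nt+3(N^2-1),\\
(15)=\gamma-(N-1)t,\qquad(26)=\gamma-(N+1)t,\\
(04)=\gamma-Nt+N,\qquad(37)=\gamma-Nt-N,\\
(14)=\gamma-\tfrac34\bigl[(2N-1)t-(2N+1)(N-1)\bigr],\\
(36)=\gamma-\tfrac34\bigl[(2N+1)t-(2N-1)(N+1)\bigr],\\
(05)=\gamma-\tfrac14\bigl[(2N-1)t-(2N-3)(N+1)\bigr].
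\end{gathered}
\end{equation}
The formulas with indices in $\{1,\ldots,6\}$ apply to any six consecutive factors of which the first has odd parity and degree $N-1$.

\smallskip\noindent{\em Split modules with $p=p'$.}
If both summands have length at most~5, we are in case~(c). Otherwise there are six consecutive factors on one side of the splitting and adjacent to it. The first has odd parity, and we relabel them $1,\ldots,6$. Non-resonance gives $N^2\neq1$.

If they precede the splitting, then $t=3(N+1)$, so $G=(26)$ and $\gamma-(15)=3(N^2-1)$. If $g$ or $(26)$ vanishes, it does so for both modules, and $\gamma=\gamma'$. If not, the relation $\rho_{16}\rho_{25}=\rho_{15}\rho_{26}$ shows that $\gamma$ and $(15)$ scale by the same factor. This factor must be~1, so again $\gamma=\gamma'$. If the six factors follow the splitting, then $t=3(N-1)$ and the same argument applies with $(15)$ and $(26)$ exchanged. Thus (a) holds.

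\smallskip\noindent{\em Split modules with $p\neq p'$.}
We first observe that the three polynomials attached to five consecutive factors have no common zero. Indeed, let $s$ be the first degree. For either parity, Corollary~\ref{table} shows that a common zero forces $g=0$ and $s(s+\frac32)=0$, contrary to non-resonance.

Suppose $M$ splits at $i$. If $M'$ splits at $i'$, we may assume $i'\ge i+2$; if $M'$ is unsplit, put $i'=l-1$. Lemma~\ref{crit} gives, for $3\le k-j\le5$,
$$ (jk)'=0\ \text{ if }j\le i<k\le i',\qquad(jk)=0\ \text{ if }i<j\le i'<k. $$
Apply the observation three times. The factors $i'-1,\ldots,i'+3$ of $M$ show that $i'\ge l-3\ge5$. The factors $i-2,\ldots,i+2$ of $M'$ exclude $2\le i\le l-3$. The factors $0,\ldots,4$ of $M'$ exclude $i=1$.

If $i=0$, then $(03)'=(04)'=(05)'=0$. Hence $g'=0$, $2p'=-n-\oh$, and $(n-\oh)(n+2)=0$. So $n=p=\oh$ and $p'=-\oh$. Since $b'_{25}=0$, we also have $g=0$, and (b) holds.

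If $i=l-2$, let $r$ be the last degree. The three polynomials of $M'$ ending at the last factor vanish, so $g'=0$, $2p'=1-r$, and $r(r-\frac52)=0$. Non-resonance forces $r=0$, whence $p=-\oh$ and $p'=\oh$. The entry from factor $l-6$ to factor $l-3$ gives $g=0$, and (b) holds again.

\subsection{Unsplit subquotients of length at least 8}
It remains to consider unsplit modules with $(\gamma,p)\neq(\gamma',p')$. We use only the factors $0,\ldots,7$, and we put $N=n+\frac32$ for both parities. Non-resonance gives
\begin{equation} \label{nonres}
N\notin\{0,\pm\oh,\pm1,\pm\tfrac32\}.
\end{equation}
Since $g$ is one of the $(ij)$, it vanishes if and only if $g'$ does. We show that $g=0$ leads to~(b) and that $g\neq0$ is impossible.

\smallskip\noindent{\bf The case $g=0$.}
Here $p\neq p'$. Put $U=p^2-\frac14$. For $j\le2$ with $\ell+j$ even, put $s=n+1+j/2$ and $V=4sp+s^2+\frac34$. Then
\begin{align*}
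(j,j+5)(j+1,j+4)&=3s^2U+\tfrac34V,\\
(j,j+4)(j+1,j+5)&=(s^2-\tfrac14)(4U+V).
\end{align*}
The left sides scale by the same factor, and $s\neq\pm\oh,\pm1$. So $U$ and $V$ scale by the same factor. Dividing $UV'-U'V=0$ by $p-p'$ gives
\begin{equation} \label{bez}
4s(pp'+\tfrac14)+(s^2+\tfrac34)(p+p')=0.
\end{equation}

For $\ell=0$ this holds at $s=N\pm\oh$, and the two equations are independent because $N^2\neq1$. For $\ell=1$ it holds at $s=N$, and we also have
\begin{align*}
(04)(47)-(03)(37)&=-6N\bigl(U+Np+\tfrac34\bigr),\\
(04)(47)+(03)(37)&=(12N^2-18)U+(6N^2-\tfrac92)\bigl(Np+\tfrac34\bigr).
\end{align*}
By \eqref{nonres}, $U$ and $Np+\frac34$ scale by the same factor. Thus $N(pp'+\frac14)+\frac34(p+p')=0$, which is independent of \eqref{bez} because $N(N^2-\frac94)\neq0$. For either parity we obtain $p+p'=0$ and $pp'=-\frac14$, which is~(b).

\smallskip\noindent{\bf The case $g\neq0$, $\ell=0$.}
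We use \eqref{zero}. Put $\tau=g'/g=\rho_{03}=\rho_{25}=\rho_{47}$. Then $\rho_{04}=\rho_{37}$. Since $(04)-(37)=2N$, both are~1, and $y:=\gamma-Nt$ satisfies $y'=y$. The two points being distinct, $\gamma\neq\gamma'$, so $\tau^2\neq1$.

The function $G$ scales by $\rho:=\rho_{16}/\tau$. So does $(14)(36)$, because $\rho_{14}\rho_{36}=\rho_{16}\rho_{04}/\rho_{03}$. Both $\gamma G$ and $(15)(26)$ scale by $\tau^2\rho$. Now $Q:=3\gamma-t^2$ satisfies the two identities
\begin{align*}
(4N^2-9)\,Q&=(16y+12N^2-3)\,G-16\,(14)(36),\\
(N^2-1)\,Q&=\gamma G-(15)(26).
\end{align*}
Therefore $Q$ scales by both $\rho$ and $\tau^2\rho$, and so $Q=Q'=0$. Thus $t$ and $t'$ are the two distinct roots of $t^2-3Nt-3y$. They are non-zero, and $t+t'=3N$.

Put $T=\frac13t(t-\frac32N+\frac34)$. Where $Q=0$ we have
\begin{gather*}
(26)=\tfrac13t(t-3N-3),\qquad\gamma\cdot(36)=T\cdot(26),\\
(05)-T=\tfrac14(2N-3)(N+1).
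\end{gather*}
If $(26)$ vanished, we would have $t=t'=3N+3$. So it does not, and $T$ scales by $\rho_{03}\rho_{25}\rho_{36}/\rho_{26}=\rho_{05}$. The last identity gives $\rho_{05}=1$, so $T=T'$ and $t+t'=\frac32N-\frac34$. This forces $N=-\oh$, contradicting \eqref{nonres}.

\smallskip\noindent{\bf The case $g\neq0$, $\ell=1$.}
We use the coordinates $\eta_\pm=(2p+N\pm\oh)/\gamma$. Note that $\eta_+-\eta_-=1/\gamma\neq0$. Define
\begin{gather*}
(A_+,X_+,C_+,gG_+)=\gamma^{-1}\bigl((47),(37),(26),(27)\bigr),\\
(A_-,X_-,C_-,gG_-)=\gamma^{-1}\bigl((03),(04),(15),(05)\bigr),
\end{gather*}
and $F=(16)/\gamma$. These nine functions are affine in $(\eta_+,\eta_-)$. With $\nu_\pm=N\pm\frac32$, Corollary~\ref{table} gives
\begin{gather}
X_\pm=1-\nu_\pm\eta_\pm,\qquad C_\pm=1-(N\mp\oh)\eta_\pm,\qquad A_\pm=F-2\nu_\pm p/\gamma,\label{XCA}\\
F=1+\oh\nu_-(N+1)\eta_+-\oh\nu_+(N-1)\eta_-,\label{F}\\
NG_\pm=(2N\mp1)A_\pm-(N\mp1)X_\pm.\label{G}
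\end{gather}
Each of the nine has a scale factor $\rho(\cdot)$ determined by the $a_i$ and $g'/g$. Since $(14)=(36)=g$,
\begin{equation} \label{rho}
\rho(G_\pm)=\rho(X_\pm)\rho(C_\pm),\qquad\rho(A_\pm)=\rho(F)\rho(X_\pm).
\end{equation}
The substitution $(N,p)\mapsto(-N,-p)$ exchanges the two signs in \eqref{XCA}--\eqref{rho}, with $\eta_\pm\mapsto-\eta_\mp$.

\smallskip{\em Step 1: $\eta_\pm\neq\eta'_\pm$.}
By symmetry it suffices to rule out $\eta_+=\eta_+'$. The coefficients of $\eta_-$ in $F$, $A_+$, and $G_+$ are $-\oh\nu_+(N-1)$, $-\frac32\nu_+N$, and $-3\nu_+(N-\oh)$, all non-zero. So if $\eta_+=\eta'_+$, each of these three functions takes different values at the two points. They are then non-zero, and their scale factors are not~1. At most one of $X_+$ and $C_+$ vanishes, and one which does not vanish has scale factor~1. There are three possibilities.
\begin{itemize}
\item If neither vanishes, \eqref{rho} gives $\rho(G_+)=1$.
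\item If $X_+=0$, then \eqref{G} gives $\rho(G_+)=\rho(A_+)$, so $\rho(F)=\rho(C_+)=1$.
\item If $C_+=0$, then $\rho(A_+)=\rho(F)$. On the line $C_+=0$ we have $3NF-(N-1)A_+=4(N^2-1)/(2N-1)\neq0$, so $\rho(F)=1$.
\end{itemize}
Each is a contradiction. It follows that $X_\pm$ and $C_\pm$ are non-zero and $\rho(X_\pm)\neq1$.

\smallskip{\em Step 2: $A_\pm$ and $F$ are non-zero.}
Any two of these three functions vanish together only at $(\gamma,p)=(\frac34,0)$. A function that vanishes at one of our two points vanishes at both, so at most one of the three vanishes. If $A_+=0$, then by \eqref{XCA} both $F$ and $A_-$ are non-zero constant multiples of $p/\gamma$. This gives $\rho(X_-)=1$, contrary to Step~1. The case $A_-=0$ is symmetric. If $F=0$, we get $\rho(A_+)=\rho(A_-)$ in the same way, and so $\rho(X_+)=\rho(X_-)$. But \eqref{F} may be written
$$ 2\nu_+\nu_-F=\nu_+^2(N-1)X_--\nu_-^2(N+1)X_+-2N^2, $$
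so this common factor is~1, again contrary to Step~1.

\smallskip{\em Step 3.}
By \eqref{rho}, the quantities $\alpha_\pm=FX_\pm/A_\pm\neq0$ and $I_\pm=G_\pm/(X_\pm C_\pm)$ have the same values at the two points. Regard them as constants, and write $\alpha_\pm=1-\nu_\pm z_\pm$. By \eqref{XCA}, at both points $\eta_\pm-z_\pm=2\alpha_\pm p/(\gamma F)$. So the line $L$ through the two points is
\begin{equation} \label{L}
\alpha_-(\eta_+-z_+)=\alpha_+(\eta_--z_-).
\end{equation}
Dividing \eqref{G} by $X_+$ gives
$$ (2N-1)F/\alpha_+=N-1+NI_+C_+ $$
at both points, and hence on all of $L$. By Step~1, $L$ has a point at which $C_+=0$. There $F=(N-1)\alpha_+/(2N-1)$, so by \eqref{F} this point is
$$ (\eta_+,\eta_-)=(1,\,1+z_+)\big/(N-\oh). $$
Substituting it in \eqref{L} yields the first of the following equations, and symmetry yields the second:
$$ z_++z_-+\nu_\pm z_\pm^2-3(N\mp\oh)z_+z_-=0. $$
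Their difference is $(z_++z_-)(\nu_+z_+-\nu_-z_-)=0$. If $z_-=-z_+$, the first equation becomes $4Nz_+^2=0$. If $\nu_+z_+=\nu_-z_-$, it becomes $2Nz_+\alpha_+/\nu_-=0$. In either case $z_+=z_-=0$. Then $L$ is the line $\eta_+=\eta_-$, which is impossible. This completes the proof of Theorem~\ref{eight}. \qed

\subsection{Length 7}
We now prove Theorem~\ref{seven}. Corollary~\ref{table} shows that
$$ B^m_{rs}(g,p)=B^{m+d+1}_{1/2-s,\,1/2-r}(g,-p), $$
a form of the duality of \cite{Co09}. Hence $(n,p,\ell)\mapsto(-n-\frac52,-p,\ell+1)$ preserves non-resonance, nondegeneracy, and even equivalence, and we may assume $\ell=0$. We use \eqref{zero}, with $\kappa=N+\oh$. Non-resonance gives $N\notin\{0,\pm\oh,\pm1,\frac32\}$.

By the last formula of Corollary~\ref{table}, the condition of Lemma~\ref{crit} on $b_{06}$ follows from those on $b_{03}$ and $b_{36}$. The other nine entries form a graph with spanning tree $03$, $36$, $16$, $14$, $15$, $26$. Its three remaining edges give a complete set of invariants for nondegenerate modules:
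$$ I=\frac{\gamma G}{(15)(26)},\qquad J_1=\frac{G\cdot(05)}{(15)(36)},\qquad J_2=\frac{G\cdot(04)}{(14)(36)}. $$
Clearing denominators and expanding by \eqref{zero} verifies that
\begin{align}
(4N^2-1)I&=3+4(N^2-1)w,\label{I}\\
3(4N^2-1)J_1&=(2N-1)^2(2N+3)+4(2N-3)(N+1)\,K(1-\kappa/H),\label{J1}\\
3(4N^2-1)J_2&=16N+2(2N-3)\,\frac{(4\kappa-1)H+\kappa(2K-3)}{HK}.\label{J2}
\end{align}

The pair $(H,K)$ determines $(\gamma,p)$. Indeed, it determines $I$ by \eqref{I}, and then it determines $t/\gamma$ and $1/\gamma$ in turn by
\begin{equation} \label{inv}
\frac{(15)}\gamma=\frac{4(N-1)H-(2N-3)}{(2N-1)I},\qquad\frac G\gamma=I\cdot\frac{(15)}\gamma\cdot\frac{(26)}\gamma.
\end{equation}
Thus $(H,K)$ are birational coordinates, and $t/\gamma$ and $1/\gamma$ are regular functions of them where $I\neq0$.

By \eqref{I}, the equality $I=I'$ means $w=w'$, and for distinct points it then forces $H\neq H'$. Substitute $(\kappa-1)K=\kappa H-w$ in \eqref{J1} and \eqref{J2}. For fixed $w$, the invariants $J_1$ and $J_2$ become non-constant affine functions of
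$$ H+\frac wH\qquad\text{and}\qquad\frac{(2\kappa-1)(3\kappa-1)H-\kappa(2w+3\kappa-3)}{H(\kappa H-w)}, $$
respectively. The first takes equal values at $H\neq H'$ exactly when $HH'=w$. Given this, the second does so exactly when \eqref{curve} holds. This proves~(a) and the first assertion of~(b).

It remains to see that infinitely many solutions give nondegenerate modules. Suppose $\kappa\neq\frac13$, and let $\Gamma$ be the curve in the $(H,H')$-plane defined by \eqref{curve} with $w=HH'$. In terms of $S=H+H'$ its equation is
$$ \kappa(2w+3\kappa-3)\,S=2w(w+3\kappa^2-\kappa-1). $$
The two polynomials in $w$ here are coprime, and the rational function $S^2-4w$ has a simple zero at $w=0$. Hence $\Gamma$ is irreducible, and $H\neq H'$ at all but finitely many of its points.

Map $\Gamma$ to the $(H,K)$-plane by $(\kappa-1)K=H(\kappa-H')$. The points $(1,1)$ and $(0,0)$ lie on $\Gamma$, they map to $(1,1)$ and $(0,0)$, and $I\neq0$ at both. At the first, \eqref{inv} gives $t/\gamma=1/\gamma=0$. So there $G/\gamma$ and the six functions $(ij)/\gamma$ with $(ij)$ affine in $(\gamma,p)$ all equal~1. At the second, \eqref{inv} gives $(\gamma,p)=(\frac34,0)$. So there $1/\gamma\neq0$, and $p\neq n+i/2$ for $i\le5$ by non-resonance. Thus none of the finitely many conditions for nondegeneracy fails identically on $\Gamma$. Since $\Gamma$ is symmetric in $H$ and $H'$, all but finitely many of its points give a pair of equivalent nondegenerate modules.

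Finally, let $\kappa=\frac13$, that is, $n=-\frac53$. On the parabola $3\gamma=t^2$ we have $I=w=1$ and $H=1+1/t$, and \eqref{curve} holds identically. The condition $HH'=1$ is $t+t'=-1$. This gives the required family, which contains the example of Section~\ref{Apps}. \qed

\section{The resonant case} \label{Resonant}

Now let $n\in-\bN/2$, so that $\Psi^{p-n}_\ell(\lambda,p)$ is resonant. The $\Vect(\bR)$ analog was studied by Conley and Sepanski \cite{CS04}. The expected shape of the answer for $\K$ is outlined in \cite[Section~9]{Co09}, and a resonant symbol for differential operators is constructed in \cite{BBB13}. We obtain all the entries from Theorem~\ref{main} by varying the order. This extends the limiting argument of \cite[Corollary~6.6]{Co09} across the poles.

Let $V=\prod_{i\in\bN}\bC[x,\xi]^{(\ell+i)\Pi}$, and label its factors by $s=n+i/2$. For each $\ve\in\bC$, identify $V$ with $\Psi^{p-n-\ve}_\ell(\lambda,p)$ by $(f_s)\mapsto\sum_sf_s\Delta_{s+\ve}$. The action becomes a matrix $\sigma_\ve$ whose entries are polynomial in $\ve$. For small $\ve\neq0$ the module is non-resonant, and we have a quantization $\CQ_\ve:V\to V$. The action $\varpi_\ve=\CQ_\ve^{-1}\sigma_\ve\CQ_\ve$ has diagonal entries $\pi_{s+\ve}$ and subdiagonal entries
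$$ b^m_{r+\ve,\,s+\ve}\;\beta_{r-s}(s+\ve), $$
given explicitly by Theorem~\ref{main}. Write $\varpi^{[j]}$ for the coefficient of $\ve^j$ in the entrywise Laurent expansion of $\varpi_\ve$.

\medskip\noindent{\bf Definition.} {\em
Let $R:V\to V$ be zero on the factors with $s>0$, and let it map the factor $s=-i/2\le0$ to the factor $\oh-s$ by
$$ \frac{(-1)^i}{2\,(i!)^2}\;\E_{1/2-s,\,s}\;D^{2i+1}. $$}

\begin{thm} \label{res}
The limit of $\CQ_\ve\circ(1-R/\ve)$ as $\ve\to0$ exists. It is an even, symbol-preserving $\dt$-equivalence from $\prod_i\bF(n+i/2)^{(\ell+i)\Pi}$ to $\Psi^{p-n}_\ell(\lambda,p)$. With respect to it, $X\in\K$ acts by
$$ \varpi^{[0]}(X)+R\,\varpi^{[1]}(X)-\varpi^{[1]}(X)\,R. $$
\end{thm}

\begin{proof}
We first recover the quantization formula of \cite{GMO07}. The element $e_{-1/2}$ acts as $D$ both on densities and on the coefficients of operators. So $\dt$-invariance gives $\CQ(\omega^sf)=\sum_jq_j(s)D^j(f)\Delta_{s+j/2}$ for some scalars $q_j(s)$. Apply $e_{1/2}^j$ to $\CQ(\omega^s)=\Delta_s$ and compare the constant terms of the coefficients, using Lemma~\ref{raise}. Since $D^ju_j=\lfloor j/2\rfloor!$, we obtain
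$$ q_j(s)=\frac{\E_{s+j/2,\,s}}{\lfloor j/2\rfloor!\;2s(2s+1)\cdots(2s+\lceil j/2\rceil-1)}. $$

For $s$ a label of $V$, the function $q_j(s+\ve)$ is regular at $\ve=0$ unless $s=-i/2$ and $j=2i+1+j'$ with $i,j'\in\bN$. In that case its denominator is
$$ 2\ve\,(-1)^i\,i!\,\bigl(i+\lceil j'/2\rceil\bigr)!\,\lfloor j'/2\rfloor!+O(\ve^2), $$
while the denominator of $q_{j'}(\oh-s)$ is $(i+\lceil j'/2\rceil)!\,\lfloor j'/2\rfloor!/i!$. The numerator factors at $\ve=0$ as $\E_{1/2-s,\,s}$ times that of $q_{j'}(\oh-s)$. Therefore $\CQ_\ve R$ is regular at $\ve=0$, and its value there is the residue of $\CQ_\ve$. So $\CQ_\ve(1-R/\ve)$ is regular. It is unitriangular, so its inverse is regular too. The limit is $\dt$-invariant because $R$ commutes with $\varpi_\ve(\dt)$.

The image of $R$ lies in the factors with $s>0$. These span a subspace which is preserved by $\varpi_\ve$ and annihilated by $R$. Hence $R^2=0$ and $R\varpi_\ve R=0$, and the action transferred by $\CQ_\ve(1-R/\ve)$ is
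$$ (1+R/\ve)\,\varpi_\ve\,(1-R/\ve)=\varpi_\ve+\ve^{-1}(R\varpi_\ve-\varpi_\ve R). $$
This is regular at $\ve=0$, so its value there is its constant Laurent coefficient.
\end{proof}

In particular, the entries with $r\le0$ or $s>0$ are given by Theorem~\ref{main} without change. On $\ds$ the matrix $\varpi_\ve$ is diagonal, so the only off-diagonal entries which can be non-zero on $\ds$ are those with $r+s=\oh$. Since the differential operator modules are among the subquotients $\SQ^\ell_{\lambda,p}(n,l)$, Theorems~\ref{main} and~\ref{res} together give the action of $\K$ on them for all $(\lambda,p)$.

\begin{thebibliography}{BdWV91}

\bibitem[BBB13]{BBB13} N.~Belghith, M.~Ben Ammar, and N.~Ben Fraj, {\em Differential operators on the weighted densities on the supercircle $S^{1|n}$,} arXiv:1306.0101.

\bibitem[BdWV91]{BdWV91} E.~Bergshoeff, B.~de Wit, and M.~Vasiliev, {\em The structure of the super-$W_\infty(\lambda)$ algebra,} Nuclear Phys.~B {\bf 366} (1991), 315--346.

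\bibitem[CMZ97]{CMZ97} P.~B.~Cohen, Yu.~Manin, and D.~Zagier, {\em Automorphic pseudodifferential operators,} in Algebraic Aspects of Integrable Systems, Birkh\"auser, 1997, 17--47.

\bibitem[Co09]{Co09} C.~H.~Conley, {\em Conformal symbols and the action of contact vector fields over the superline,} J.~Reine Angew.\ Math.\ {\bf 633} (2009), 115--163; arXiv:0712.1780.

\bibitem[Co15]{Co15} C.~H.~Conley, {\em Equivalence classes of subquotients of supersymmetric pseudodifferential operator modules,} Algebr.\ Represent.\ Theory {\bf 18} (2015), 665--692; arXiv:1310.3302.

\bibitem[CL15]{CL15} C.~H.~Conley and J.~M.~Larsen, {\em Equivalence classes of subquotients of pseudodifferential operator modules,} Trans.\ Amer.\ Math.\ Soc.\ {\bf 367} (2015), 8809--8842.

\bibitem[CS04]{CS04} C.~H.~Conley and M.~R.~Sepanski, {\em Singular projective bases and the affine Bol operator,} Adv.\ in Appl.\ Math.\ {\bf 33} (2004), 158--191.

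\bibitem[DO97]{DO97} C.~Duval and V.~Ovsienko, {\em Space of second order linear differential operators as a module over the Lie algebra of vector fields,} Adv.\ Math.\ {\bf 132} (1997), 316--333.

\bibitem[GMO07]{GMO07} H.~Gargoubi, N.~Mellouli, and V.~Ovsienko, {\em Differential operators on supercircle: conformally equivariant quantization and symbol calculus,} Lett.\ Math.\ Phys.\ {\bf 79} (2007), 51--65.

\bibitem[LO99]{LO99} P.~Lecomte and V.~Ovsienko, {\em Projectively equivariant symbol calculus,} Lett.\ Math.\ Phys.\ {\bf 49} (1999), 173--196.

\end{thebibliography}

\end{document}
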